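\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Higher secant varieties for unbalanced partitions]{The Higher Secant Varieties to the Varieties of Unbalanced Reducible Curves and Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda=[d_1,\dots,d_r]$ be a partition of $d$, let $s=d_2+\cdots+d_r$, and let $\XX_{n,\lambda}$ be the variety of hypersurfaces of $\PP^n$ which split into components of degrees $d_1,\dots,d_r$. In characteristic zero we find the dimension of every secant variety $\sigma_t(\XX_{n,\lambda})$ when $d_1\ge (n-1)s$. This proves, in that range, a conjecture of Catalisano, Geramita, Gimigliano, Harbourne, Migliore, Nagel and Shin. For plane curves the range consists of all the unbalanced partitions, and for these we obtain the complete list of defective secant varieties, with their defects.
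\end{abstract}

\maketitle

\section{Introduction}

The study of the varieties of reducible plane curves goes back to Mammana \cite{M}. Let $R$ be a polynomial ring in $x_0,\dots,x_n$, $n\ge2$, and let $\lambda=[d_1,\dots,d_r]$ be a partition of $d$, with $d_1\ge\cdots\ge d_r\ge1$ and $r\ge2$. The variety of $\lambda$-reducible forms is
$$\XX_{n,\lambda}=\{[F_1\cdots F_r]\mid \deg F_i=d_i\}\subset\PP(R_d).$$
We are interested in the dimension of its secant variety $\sigma_t(\XX_{n,\lambda})$, the closure of the set of sums of $t$ such products. Put $s=d_2+\cdots+d_r$, and call $\lambda$ {\it unbalanced} if $d_1\ge s$.

The partition $[1,\dots,1]$ was studied by Arrondo and Bernardi \cite{AB}, Shin \cite{Sh}, Abo \cite{A}, Torrance and Vannieuwenhoven \cite{TV}, and Blomenhofer and Casarotti \cite{BC}. Partitions with two parts govern the complete intersections on a general hypersurface \cite{CCG} and the strength of a general form \cite{BBOV}. Catalisano, Geramita, Gimigliano and Shin \cite{CGGS} treated every partition for $n=t=2$. They proved that $\sigma_2(\XX_{2,\lambda})$ is defective exactly when $\lambda$ is unbalanced and $2p>3s$, where $p=\sum_{2\le i<j}d_id_j$, and they asked what happens for $t>2$.

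Together with Harbourne, Migliore and Nagel, the same authors then conjectured a formula for all $n$, $t$ and $\lambda$ \cite[Conjecture 1.1]{C+}. In our notation, they proved it in the following cases:
\begin{itemize}
\item $2t\le n+1$, or $t\ge\binom{s+n}{n}$;
\item $r=2$, and either $2t\le n+2$, or $s=1$, or $n=2$;
\item $t\ge n+1$ and $d_1\ge n(s-1)$, where the secant variety fills its ambient space.
\end{itemize}
For $r\ge3$ this left open the range $(n+1)/2<t\le n$ when $n\ge 3$, however large $d_1$ is. It also left open the secant plane varieties of plane curves with $s\le d_1\le 2s-3$.

Here we prove the conjecture for every $n$ and every $t$ when $d_1\ge(n-1)s$. For $n=2$ this answers the question of \cite{CGGS} for all unbalanced partitions. When $d_2$ is small compared with $s$ and $t\le n+1$, we can replace $(n-1)s$ by $2s-2$, independently of $n$. We do not treat the balanced partitions.

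Section 2 translates the problem by Terracini's Lemma and collects the tools we need. Section 3 states the main result (Theorem \ref{main}) and outlines the argument, and Section 4 contains the proofs. In Section 5 we give examples and compare our formula with the conjecture. Section 6 describes what remains open.

\section{Preliminaries}

All our statements concern generic ranks of matrices with integer polynomial entries. We may therefore work over $\CC$, and the results hold over any algebraically closed field of characteristic zero. Let $N(e)=\dim R_e$, which is $0$ for $e<0$, and set
$$m=d_1,\qquad \tau_i=N(d_i)-1,\qquad \tau=\tau_2+\cdots+\tau_r .$$
The {\it defect} of $\sigma_t=\sigma_t(\XX_{n,\lambda})$ is
$$\delta_t=\min\{N(d)-1,\ t\dim\XX_{n,\lambda}+t-1\}-\dim\sigma_t ,$$
and $\sigma_t$ is {\it defective} if $\delta_t>0$.

For $F\in R_m$ and $G=G_2\cdots G_r$ with $\deg G_i=d_i$, let
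$$T(G)=\sum_{i=2}^r (G/G_i)R_{d_i}\subset R_s,\qquad T(F,G)=GR_m+F\,T(G)\subset R_d .$$
For general forms, $\dim T(G)=\tau+1$ and $T(F,G)$ is the affine tangent space to $\XX_{n,\lambda}$ at $[FG]$ (see \cite{CCG,CGGS}). By Terracini's Lemma and semicontinuity,
\begin{equation}\label{terr}
\codim\sigma_t\le \dim\Big(R_d\Big/\sum_{j=1}^tT(F^{(j)},G^{(j)})\Big)
\end{equation}
for any choice of the forms, with equality for a general choice.

Put $A=R/(G^{(1)},\dots,G^{(t)})$. The right side of \eqref{terr} is the codimension of $\sum_jF^{(j)}T(G^{(j)})$ in $A_d$. Define
$$\sum_v h_t(v)X^v=\frac{(1-X^s)^t}{(1-X)^{n+1}},\qquad
\tau^{(t)}=\begin{cases}\tau&\text{if } r\ge3,\\ N(s)-t&\text{if } r=2.\end{cases}$$
If $t\le n+1$, general $G^{(j)}$ form a regular sequence. Then $\dim A_d=h_t(d)$, and the image of $T(G^{(j)})$ in $A_s$ has dimension at most $\tau^{(t)}$. Hence
\begin{equation}\label{lower}
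\codim\sigma_t\ge\max\{0,\ h_t(d)-t\tau^{(t)}\}\qquad(t\le n+1).
\end{equation}
Our task is to prove the opposite inequality.

The first lemma follows from Stanley's theorem \cite{St} that monomial complete intersections have the Strong Lefschetz Property, by specializing each product to a power of a linear form.

\begin{lem}\label{stanley}
Let $Q_0,\dots,Q_n,P$ be products of independent general forms of prescribed degrees, and let $B=R/(Q_0,\dots,Q_n)$. If $2v+\deg P\ge\sum(\deg Q_i-1)$, then $P\cdot B_v=B_{v+\deg P}$.
\end{lem}

Call a nonempty family of $u$-dimensional subspaces $W$ of a vector space $M$ {\it spanning} if the lines $\bigwedge^uW$ span $\bigwedge^uM$. For rank computations such a family is as good as the whole Grassmannian.

\begin{lem}\label{rado}
Let $\varphi_a:M_a\to V$ be finitely many linear maps, and for each $a$ take a spanning family of $u_a$-dimensional subspaces of $M_a$. There are members $W_a$ of these families such that
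$$\dim\sum_a\varphi_a(W_a)\ \ge\ \min_{\cA}\Big\{\dim\sum_{a\in\cA}\varphi_a(M_a)+\sum_{a\notin\cA}u_a\Big\},$$
where $\cA$ runs over all sets of indices.
\end{lem}

\begin{proof}
Let $\mu$ be the minimum. By Rado's theorem on independent transversals \cite[Chapter 11]{O}, we can choose $u'_a\le u_a$ vectors in each $M_a$, $\mu$ in all, with independent images. So the multilinear map $\prod_a\bigwedge^{u'_a}M_a\to\bigwedge^\mu V$ is nonzero. Contracting with linear functionals shows that the spaces $\bigwedge^{u'_a}W_a$ span $\bigwedge^{u'_a}M_a$. Hence the map is nonzero on some $\prod_a\bigwedge^{u'_a}W_a$.
\end{proof}

Let $\Gamma\subset\PP^n$ be a reduced complete intersection of $n$ forms of degrees $e_1,\dots,e_n$. Let $C$ be its coordinate ring and put $\nu=\sum(e_i-1)$. Fixing coordinates for the points, we regard $C_v$ as a subspace of $\CC^\Gamma$. The Cayley--Bacharach theorem \cite{EGH} says that $C_v$ and $C_{\nu-1-v}$ are orthogonal complements for a nondegenerate diagonal bilinear form. In particular $C_v=\CC^\Gamma$ for $v\ge\nu$.

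The set $\Gamma$ is in {\it uniform position} if subsets of the same size have the same Hilbert function. This holds for the general member of any family whose monodromy is the full symmetric group, for instance for a general complete intersection \cite{H2}.

\begin{lem}\label{span}
(i) The subspaces $f\cdot\CC[y,z]_c$, with $0\ne f\in\CC[y,z]_v$, form a spanning family in $\CC[y,z]_{v+c}$.

(ii) If $\Gamma$ is in uniform position and $m+e\ge\nu$, $e\ge 0$, then the subspaces $gC_e$, $g\in C_m$, which have dimension $\dim C_e$ form a spanning family in $C_{m+e}$.
\end{lem}

\begin{proof}
(i) This is the classical linear independence of the Jacobi--Trudi determinants. If $f_0,\dots,f_v$ are the coefficients of $f$, the Pl\"ucker coordinates are $\det(f_{a_j-i})_{0\le i,j\le c}$, for $0\le a_0<\cdots<a_c\le v+c$. Give $f_i$ weight $i^2$. The diagonal term $\prod f_{a_i-i}$ is the only term of least weight. It determines the $a_i$, since $a_i-i$ is nondecreasing. So the Pl\"ucker coordinates are linearly independent polynomials.

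(ii) The Hilbert function of $C$ increases strictly until it reaches $|\Gamma|$, and $e>\nu-1-m$. Hence $\dim C_m+\dim C_e>|\Gamma|$. Let $Z\subset\Gamma$ be any set of $\dim C_e$ points. Since $|\Gamma\setminus Z|<\dim C_m$, uniform position gives a $g\in C_m$ with support exactly $Z$. It also shows that $C_e\to\CC^Z$ is bijective, so $gC_e=\CC^Z$. Thus the family contains all the coordinate subspaces of its dimension.
\end{proof}

\section{The main theorem}

We keep the notation of the previous sections.

\begin{thm}\label{main}
Let $n\ge2$, $t\ge2$ and $d_1\ge(n-1)s$. Then
$$\codim\sigma_t(\XX_{n,\lambda})=\begin{cases}\max\{0,\ h_t(d)-t\tau^{(t)}\}&\text{if } t\le n+1,\\ 0&\text{if } t\ge n+2.\end{cases}$$
Moreover, $\sigma_t(\XX_{n,\lambda})$ is defective if and only if this number is positive.
\end{thm}

{\it Sketch of the proof.} The central case is $t=n+1$, $r\ge3$. We degenerate the large factor $F$ so that $F\,T(G)$ breaks into pieces, each with its own arbitrary multiplier (Lemma \ref{spec}). Each piece then moves in a spanning family, and Lemma \ref{rado} reduces the problem to numerical inequalities.

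For $n=2$ the pieces are spaces of binary forms, and we use Lemma \ref{span}(i), after separating the three tangent spaces by Draisma's tropical method \cite{D}. For $n\ge3$ there is one piece for each $G_i$, and we apply Lemma \ref{span}(ii) to a set of points on the hypersurface $G_i=0$. The case $t=n$ becomes a matroid union problem on a grid, and for $t<n$ explicit forms suffice.

\medskip
For plane curves $2\tau=s^2+3s-2p$, and the theorem takes the following form.

\begin{prop}\label{plane}
Let $n=2$ and $d_1\ge s$. Then $\sigma_t(\XX_{2,\lambda})$ fills its ambient space for $t\ge4$. The variety $\sigma_3(\XX_{2,\lambda})$ is defective if and only if
$$d_1\le 2s-3\qquad\text{and}\qquad c:=\binom{2s-d_1-1}{2}-\frac32\,(s^2+3s-2p)>0 .$$
In that case it has codimension $c$ and $\delta_3=\min\big\{c,\ 3\binom{d_1-s+2}{2}\big\}$. Otherwise it fills its ambient space.
\end{prop}

\begin{proof}
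We have $h_3(d)=N(2s-3-d_1)$. For $r=2$ this is smaller than $3\tau^{(3)}$, and hence than $3\tau$. So Theorem \ref{main} gives everything except the defect. If $\sigma_3$ is defective, then $d<3s$ and $h_3(d)=N(d)-3N(d_1)+3N(d_1-s)$. Therefore
$$\dim\sigma_3+1=3(N(d_1)+\tau)-3N(d_1-s),$$
while $\dim\XX_{2,\lambda}+1=N(d_1)+\tau$.
\end{proof}

When the small factors are small enough, the bound on $d_1$ need not grow with $n$.

\begin{prop}\label{small}
Let $n\ge3$, $r\ge3$ and $(n+1)\tau\le N(s-2)$. Then the formula of Theorem \ref{main} holds for all $t\le n+1$ and all $d_1\ge2s-2$.
\end{prop}

\section{Proof of the main theorem}

Write $q_i=d_2+\cdots+d_{i-1}$ for $2\le i\le r+1$, so that $q_2=0$ and $q_{r+1}=s$. We begin with the specialization of the large factor.

\begin{lem}\label{spec}
Let $G=D_1\cdots D_u$ be any factorization. For each $a$, let $V_a\subset T(G)$ be a subspace consisting of multiples of $D_{a+1}\cdots D_u$, and let $f_a$ be a form such that $f_aD_1\cdots D_{a-1}$ has degree $m$. Put $F_\epsilon=\sum_a\epsilon^{-a}f_aD_1\cdots D_{a-1}$. Then every element of
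$$T'=GR_m+\sum_af_aD_1\cdots D_{a-1}V_a$$
is a limit, as $\epsilon\to0$, of elements of $T(F_\epsilon,G)$.
\end{lem}

\begin{proof}
Let $v\in V_a$. In $\epsilon^aF_\epsilon v$ the terms of index greater than $a$ belong to $GR_m$ and may be subtracted. The terms of index less than $a$ tend to zero.
\end{proof}

By semicontinuity, we may thus use $T'$ in place of $T(F,G)$ in any lower bound for a rank.

\medskip
We treat the plane first. There $\tau_i=2+3+\cdots+(d_i+1)$. Divide $\{1,\dots,s\}$ into the {\it blocks} $q_i<a\le q_{i+1}$. Put $w_i=m+2-q_i$, and for $a$ in the $i$-th block put
$$u_a=a-q_i+1,\qquad w(a)=w_i .$$
Then $\sum_au_a=\tau$. The next lemma is the inequality required by Lemma \ref{rado}.

\begin{lem}\label{num}
Let $n=2$ and $m\ge s$. Let $s\ge\rho_0\ge\rho_1\ge\cdots\ge0$ be integers whose positive terms are distinct, and let $\rho$ be their sum. For every set $\cA=\{a_0<a_1<\cdots\}\subset\{1,\dots,s\}$,
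$$\Phi(\cA):=\sum_{b<|\cA|}\min\{\rho_b,w(a_b)\}+\sum_{a\notin\cA}u_a\ \ge\ \min\{\rho,\tau\}.$$
\end{lem}

\begin{proof}
We may assume $\rho>0$. For $\eta\ge1$ let
$$H(\eta)=\#\{b\mid\rho_b\ge\eta\},\qquad J(\eta)=\#\{a\in\cA\mid w(a)\ge\eta\}.$$
Both functions are nonincreasing. Also $H$ drops by at most $1$ at each step and vanishes for $\eta>s$. The first sum in $\Phi(\cA)$ equals $\sum_\eta\min\{H(\eta),J(\eta)\}$.

For $2\le i\le r+1$ put
$$\Phi_i=\sum_{\eta\le w_i}H(\eta)+\tau_2+\cdots+\tau_{i-1}.$$
Since $H$ and $\tau_i/d_i=(d_i+3)/2$ are nonincreasing,
$$\Phi_i\ge\min\{1,w_i/s\}\,\rho+(q_i/s)\,\tau .$$
As $w_i>s-q_i$, we get $\Phi_i\ge\min\{\rho,\tau\}$, with strict inequality for $i\ge3$.

Now let $\cA$ be minimal, under inclusion, among the sets which minimize $\Phi$. If it is empty, then $\Phi(\cA)=\tau$. Otherwise let $a_0$ lie in the $i$-th block, and put
$$U=\#\{\eta\le w_i\mid H(\eta)\ge J(\eta)\}.$$
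Deleting $a_0$ from $\cA$ changes $\Phi$ by $u_{a_0}-U$, so $U<u_{a_0}\le d_i+1$. The indices smaller than $a_0$ contribute
$$\tau_2+\cdots+\tau_{i-1}+\big(2+\cdots+(u_{a_0}-1)\big)$$
to the second sum in $\Phi(\cA)$. There are two cases.

Case 1: $H(w_i)\le J(w_i)$. As $\eta$ goes down from $w_i$, the difference $H-J$ rises by at most $1$ at each step. So if it takes a value $v\ge0$, it takes all of $0,\dots,v$. Its $U$ nonnegative values therefore add up to at most $\binom U2\le 2+\cdots+(u_{a_0}-1)$. Hence $\Phi(\cA)\ge\Phi_i$.

Case 2: $H(w_i)>J(w_i)$. The function $J$ is constant and positive on the $d_i$ integers $w_{i+1}<\eta\le w_i$, so $H>J$ there. It follows that $U=d_i$, that $u_{a_0}=d_i+1$, and that $H<J$ for $\eta\le w_{i+1}$. Hence
$$\Phi(\cA)\ge\sum_{\eta\le w_{i+1}}H(\eta)+d_i+\tau_2+\cdots+\tau_i-(d_i+1)=\Phi_{i+1}-1 .$$
In both cases $\Phi(\cA)\ge\min\{\rho,\tau\}$.
\end{proof}

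\begin{prop}\label{n=2}
If $n=2$, $t=3$, $r\ge3$ and $m\ge s$, then equality holds in \eqref{lower}.
\end{prop}

\begin{proof}
Put $k=2s-3-m\le s-3$, so that $h_3(d)=N(k)$. We may assume $k\ge0$.

{\it Step 1: reduction to one tangent space.} We follow the method of \cite{D}. Read indices modulo $3$, and divide the monomials $x^\alpha$ of degree $d$ into the three sets
$$E_j=\{x^\alpha\mid \alpha_j\ge\alpha_{j+1},\ \alpha_j>\alpha_{j+2}\},$$
adding $(x_0x_1x_2)^{d/3}$ to $E_0$ if $3$ divides $d$. Let $\pi_j$ be the coordinate projection of $R_d$ onto the span of $E_j$.

Put $\omega_j(\alpha)=2(d+1)\alpha_j+2\alpha_{j+1}$, and then add $1$ to $\omega_0$. On $E_j$ the function $\omega_j$ is strictly the largest of the three. Up to a scalar, $x^\alpha\mapsto\epsilon^{-\omega_j(\alpha)}x^\alpha$ is a rescaling of the variables, so it preserves the class of spaces $T(F,G)$. Given three such spaces $T_0,T_1,T_2$, apply the $j$-th map to a basis of $T_j$, and write the resulting vectors as the rows of a matrix. Multiply the column of $x^\alpha$ by $\epsilon^{\max_j\omega_j(\alpha)}$ and let $\epsilon\to0$. The limit is block diagonal, of rank $\sum\dim\pi_j(T_j)$. By \eqref{terr},
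$$\codim\sigma_3\le\sum_j\big(|E_j|-\dim\pi_j(T_j)\big).$$

Let $\rho_b$ be the number of monomials in $E_j$ with $\alpha_j=s-1-b$, $b\ge0$. A direct count gives $\rho_b=\max\{0,k-3b\}$, except that $\rho_b=1$ if $j=0$ and $3b=k$. Let $\rho^{(j)}=\sum_b\rho_b$. These three numbers differ by at most $1$. Their sum is the number of monomials with all exponents less than $s$, namely $N(k)$. Thus it is enough to find $T_j$ with
\begin{equation}\label{one}
|E_j|-\dim\pi_j(T_j)\le\max\{0,\rho^{(j)}-\tau\}.
\end{equation}
The argument is the same for each $j$, so we take $j=0$.

{\it Step 2: specialization.} Put $x_0=1$, $y=x_1$, $z=x_2$ and $l=y+z$. Every divisor of a monomial of $E_0$ is now in $E_0$. So $\pi_0$ is the natural map to the graded local ring
$$O=\CC[y,z]/(\text{monomials not in }E_0).$$
Let $L_a=1-al$ for $1\le a\le s$, and let $G_i$ be the product of the $L_a$ in the $i$-th block. Then $G$ is a unit of $O$. Apply Lemma \ref{spec} with
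$$D_a=L_a,\qquad V_a=G_2\cdots G_{i-1}\,L_{a+1}\cdots L_s\,\CC[y,z]_{a-q_i},\qquad f_a\in\CC[y,z]_{m+1-a},$$
where $a$ is in the $i$-th block. Modulo $L_a$, the product $G_2\cdots G_{i-1}$ is a nonzero scalar times $l^{q_i}$. Hence $G^{-1}T'$ is spanned by the polynomials of degree at most $m$ and by the spaces
$$L_a^{-1}l^{q_i}W_a,\qquad W_a=f_a\,\CC[y,z]_{a-q_i}\ \subset\ M_a:=\CC[y,z]_{m+1-q_i}.$$
The quotient of $O$ by the polynomials of degree at most $m$ is $V=\bigoplus_{b\ge0}O_{m+1+b}$, whose $b$-th summand has dimension $\rho_b$. Define
$$\varphi_a:M_a\to V,\qquad \varphi_a(g)=L_a^{-1}l^{q_i}g=\sum_{b\ge0}a^b\,l^{q_i+b}g .$$
By Lemma \ref{span}(i), the $W_a$ form a spanning family of $u_a$-dimensional subspaces of $M_a$. By Lemmata \ref{rado} and \ref{num}, inequality \eqref{one} will follow if, for each $\cA=\{a_0<a_1<\cdots\}$,
\begin{equation}\label{levels}
\dim\sum_{a\in\cA}\varphi_a(M_a)\ge\sum_{b<|\cA|}\min\{\rho_b,w(a_b)\}.
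\end{equation}

{\it Step 3: proof of \eqref{levels}.} Fix $b<|\cA|$, let $a_b$ lie in the $i$-th block, and let $g\in M_{a_b}$. For each $a\in\{a_0,\dots,a_b\}$, the space $\varphi_a(M_a)$ contains $\sum_{v\ge0}a^vl^{q_i+v}g$. By Vandermonde's determinant, some linear combination of these $b+1$ elements is $l^{q_i+b}g$ plus terms of higher degree.

In characteristic zero, a nonzero binary form divisible by $(y+z)^u$ has at least $u+1$ nonzero coefficients, again by Vandermonde's determinant. The forms $l^{q_i+b}g$ have $w_i+q_i+b$ coefficients and make up a space of dimension $w_i$. So any $w_i$ of the coefficients are independent on this space, and its image in $O_{m+1+b}$ has dimension $\min\{\rho_b,w_i\}$. Summing over $b$ gives \eqref{levels}.
\end{proof}

For $n\ge3$ we need points in uniform position, although our forms are reducible. We get them by taking differences.

\begin{lem}\label{unif}
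Let $n\ge3$, $r\ge3$, and let $Y\subset\PP^n$ be a smooth hypersurface. Let each of $Q_0,\dots,Q_{n-1}$ be a product of general forms of degrees $d_2,\dots,d_r$. Then
$$\Gamma=Y\cap V(Q_1-Q_0,\dots,Q_{n-1}-Q_0)$$
is a reduced finite set in uniform position.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the affine space parameterizing the factors of all the $Q_j$, and let $\mathcal I\subset Y\times\mathcal P$ be the family of the schemes $\Gamma$. General $Q_j$ have no common zero on $Y$. So the general $\Gamma$ misses $V(Q_0)$ and is finite. It is reduced because $\mathcal I$ is smooth where $Q_0\ne0$. We show that the monodromy group is twice transitive and contains a transposition, and hence is the full symmetric group.

Evaluation of all the factors at two distinct points $P,P'$ is a surjective linear map on $\mathcal P$. The conditions $Q_j(P)=Q_0(P)\ne0$ and $Q_j(P')=Q_0(P')\ne0$ define the preimage of a torus, since they can be solved for the values of one factor of each $Q_j$, $j\ge 1$. So the triples satisfying these conditions form a bundle with irreducible fiber over $Y\times Y$ minus the diagonal. This bundle is irreducible, which gives double transitivity.

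Next set one factor of $Q_0$ equal to zero. Let $P$ be a general point of a component of the reduced curve $\Delta=Y\cap V(Q_2,\dots,Q_{n-1})$. Choose two factors of $Q_1$ general among the forms vanishing at $P$, and keep all other factors general. By Bertini's theorem, $\Gamma=\Delta\cap V(Q_1)$ has length $2$ at $P$ and is reduced elsewhere.

The family $\mathcal I$ is smooth at this point. Indeed, the derivatives of its $n-1$ equations along $Y$ span the vectors with first coordinate zero, and varying the vanishing factor of $Q_0$ gives the vector $(1,\dots,1)$. Hence the local monodromy contains a transposition, as in \cite{H1}.
\end{proof}

\begin{prop}\label{t=n+1}
If $n\ge3$, $t=n+1$, $r\ge3$ and $m\ge(n-1)(s-1)$, then equality holds in \eqref{lower}.
\end{prop}

\begin{proof}
Take the $G^{(j)}$ general. The algebra $A$ is Gorenstein, and $A_d$ is dual to $A_k$, where $k=(n+1)(s-1)-d\le s-2$. In particular $A_k=R_k$.

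Apply Lemma \ref{spec} to the factorization $G=G_2\cdots G_r$, with the subspaces $(G/G_i)R_{d_i}$. It is then enough to choose forms $f_{ji}\in R_{m-q_i}$ so that the sum of the spaces
\begin{equation}\label{piece}
(G^{(j)}/G^{(j)}_i)\,P_{ji}f_{ji}\,R_{d_i}\subset A_d,\qquad P_{ji}=G^{(j)}_2\cdots G^{(j)}_{i-1},
\end{equation}
has dimension at least $\min\{N(k),(n+1)\tau\}$.

Fix $j$ and $i$. Let $Q_0,\dots,Q_{n-1}$ be the forms $G^{(j')}$ with $j'\ne j$. Let $C$ be the coordinate ring of the set $\Gamma$ of Lemma \ref{unif}, for $Y=V(G^{(j)}_i)$, and put
$$B=C/(Q_0)=R/(G_i^{(j)},Q_0,\dots,Q_{n-1}).$$
Multiplication by $G^{(j)}/G^{(j)}_i$ defines a map $\varphi_{ji}:C_{m+d_i}\to A_d$ which factors through $B_{m+d_i}$. Since $n\ge3$ and $q_i\le s-d_i$,
$$2m-q_i\ge(n+1)(s-1)-(s-d_i)=n(s-1)+d_i-1 .$$
So by Lemma \ref{stanley} the class of $P_{ji}f_{ji}$ in $B_m$ is arbitrary. Thus \eqref{piece} can be $\varphi_{ji}(gC_{d_i})$ for any $g\in C_m$. Here $\dim C_{d_i}=\tau_i$, because $d_i<s$. Also $m+d_i\ge\nu=d_i-1+(n-1)(s-1)$. Hence Lemma \ref{span}(ii) gives a spanning family, and we can use Lemma \ref{rado}.

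Let $\cA$ be a set of pairs $(j,i)$, and let $e=\sum_{\cA}d_i$. The annihilator of $G^{(j)}/G^{(j)}_i$ in $A$ is generated by $G^{(j)}_i$. So the orthogonal complement in $R_k$ of the sum of the images of the $\varphi_{ji}$, $(j,i)\in\cA$, consists of the multiples of $\prod_{\cA}G^{(j)}_i$. That sum therefore has dimension $N(k)-N(k-e)$. If $e>k$ this is $N(k)$. If $e\le k$, the superadditivity of $v\mapsto N(v)-1$ for $v\ge 0$ gives
$$N(k)-N(k-e)\ge N(e)-1\ge\sum_{\cA}\tau_i .$$
So the minimum in Lemma \ref{rado} is at least $\min\{N(k),(n+1)\tau\}$.
\end{proof}

It remains to consider $t\le n$.

\begin{prop}\label{t=n}
If $t=n\ge3$ and $m\ge(n-1)s$, then equality holds in \eqref{lower}.
\end{prop}

\begin{proof}
If $r=2$, then $A$ is the coordinate ring of a general complete intersection of points. The claim follows from Lemma \ref{span}(ii) with $e=s$, and Lemma \ref{rado}.

Let $r\ge3$. Let $I_i\subset\{1,\dots,s\}$ be the $i$-th block and take $G^{(j)}_i=\prod_{a\in I_i}(x_j-ax_0)$. Then $A$ is the coordinate ring of the grid $\Gamma=\{1,\dots,s\}^n$, and $A_d=\CC^\Gamma$. The form $G^{(j)}/G^{(j)}_i$ has support exactly $\Gamma_{ji}=\{x\in\Gamma\mid x_j\in I_i\}$.

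Let $\mathcal M_{ji}$ be the matroid of the subsets of $\Gamma_{ji}$ which impose independent conditions on $R_{d_i}$. It has rank $\tau_i$. Let $\mathcal M_0$ be the matroid defined in the same way by $\Gamma$ and $R_k$, where $k=n(s-1)-1-m\le s-n-1$.

{\it Claim}: one of the following holds.
\begin{itemize}
\item[(a)] The matroids $\mathcal M_0$, $\mathcal M_{ji}$ have pairwise disjoint bases $Z_0$, $Z_{ji}$.
\item[(b)] $\Gamma$ is a disjoint union of independent sets $Z_{ji}$ of the $\mathcal M_{ji}$, and either $k<0$, or $n=3$ and $\lambda=[8,3,1]$.
\end{itemize}

Assume the Claim and put $Z_j=\bigcup_iZ_{ji}$. In case (a), $A_m\to\CC^{\Gamma\setminus Z_0}$ is onto by Cayley--Bacharach. So we can choose $F^{(j)}$ whose support in $\Gamma\setminus Z_0$ is $Z_j$. We can do the same in case (b), with $Z_0=\emptyset$. This is clear if $k<0$. For $[8,3,1]$, the space $A_m$ is a hyperplane whose equation involves every point, and $|Z_j|\ge 64-2\cdot22\ge2$. In each case $\sum F^{(j)}T(G^{(j)})$ projects onto $\CC^{\cup Z_j}$, whose dimension is $n\tau$ or $s^n$. This proves the proposition.

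We now prove the Claim. By the matroid union theorem \cite[Chapter 11]{O}, the largest size of a union of independent sets, one from each of several matroids, is $\min_X\{|\Gamma\setminus X|+\sum\rk X\}$. Choose a random basis of each matroid, according to any distribution. Call the expected number of these bases containing $x$ the {\it load} $\ell(x)$. Since $\sum\rk X\ge\sum_{x\in X}\ell(x)$, the minimum is at least $\sum_{x}\min\{1,\ell(x)\}$. Thus there are disjoint bases if all loads are at most $1$, and there is a partition into independent sets if all loads are at least $1$.

In any grid, number the values of each coordinate $0,1,2,\dots$ in any order. By Newton interpolation, the points whose numbers add up to at most $e$ form a basis of the matroid defined by $R_e$. Uniformly random orders give what we call the {\it uniform} distribution. It puts load $\tau_i/(d_is^{n-1})$ on each point of $\Gamma_{ji}$. For $\mathcal M_0$ it gives a constant load
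$$\theta\le\binom{s-1}{n}s^{-n}<\frac1{n!}.$$
Let
$$\psi(n,s,e)=\frac{n}{s^{n-1}}\cdot\frac{\binom{e+n}{n}-1}{e}=\frac{n}{s^{n-1}}\cdot\frac1e\sum_{c=1}^e\binom{c+n-1}{n-1}.$$
This increases with $e$, so all loads lie between $\psi(n,s,d_r)$ and $\psi(n,s,d_2)+\theta$.

If $s=2$, then $k<0$ and the load is constant. If $n=s=3$, then $k<0$ and all loads are at least $\psi(3,3,1)=1$. So the Claim holds in these cases.

The number $\psi(n,s,s-1)$ decreases with $s$, because $\big(\binom{s+n-1}{n}-1\big)/(s-1)$ is a polynomial in $s$ of degree $n-1$ with nonnegative coefficients. It also decreases with $n$: passing to $n+1$ multiplies it by at most $(n+1)(n+s-1)/(n^2s)<1$. From
$$\psi(5,3,2)=\tfrac{50}{81},\qquad\psi(4,4,3)=\tfrac{17}{24},\qquad\psi(3,8,7)=\tfrac{51}{64}$$
we get (a) for $n\ge5$, $s\ge3$; for $n=4$, $s\ge4$; and for $n=3$, $s\ge8$. Direct substitution gives $\psi+\theta<1$ also for
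$$(n,s,e)=(3,7,6),\ (3,6,5),\ (3,5,3),\ (3,4,2),\ (4,3,1).$$

Only $\lambda=[d_1,e,1]$ with $(n,e)=(3,3),(3,4),(4,2)$ remains. Let the {\it type} of a point be the number of its coordinates in $I_2$. For $\mathcal M_{j2}$ we also use the {\it corner} distribution: in every coordinate other than $x_j$ the value in $I_3$ gets the number $0$, and the orders are otherwise random. The loads, summed over $j$ and listed for the types $n,n-1,\dots,0$, are as follows.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}\hline
(n,e)&\mathcal M_{j2}\text{ uniform}&\mathcal M_{j2}\text{ corner}&\mathcal M_{j3}\text{ uniform}\\ \hline
(3,4)&\frac{17}{50}(3,2,1,0)&(\frac{15}{32},\frac54,1,0)&\frac3{25}(0,1,2,3)\\
(4,2)&\frac7{27}(4,3,2,1,0)&(0,\frac38,\frac32,1,0)&\frac4{27}(0,1,2,3,4)\\
(3,3)&\frac{19}{48}(3,2,1,0)&(\frac49,\frac43,1,0)&\\ \hline
\end{array}
$$
In the first two rows use the corner distribution with probability $\frac1{10}$ and the uniform one otherwise. We have $\theta\le\frac4{125}$ and $\theta=0$, respectively. All total loads are then less than $1$, which gives (a).

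In the last row omit $\mathcal M_0$ and use the corner distribution with probability $\frac14$. For $\mathcal M_{j3}$ take a random rectangle of the grid $\Gamma_{j3}$ with one vertex at the point of type $0$. As a basis take its two vertices of type $1$, together with the vertex of type $0$ (with probability $\frac13$) or the vertex of type $2$ (with probability $\frac23$). These bases contribute $(0,\frac2{27},\frac23,1)$, and the total loads are
$$\left(\tfrac{577}{576},\ \tfrac{865}{864},\ \tfrac{233}{192},\ 1\right).$$
Since $k=8-m\le0$, this gives (b).
\end{proof}

\begin{prop}\label{t<n}
If $t\le n-1$ and $m\ge ts$, then equality holds in \eqref{lower}.
\end{prop}

\begin{proof}
If $s=1$, then $A$ is a polynomial ring. The claim is then the theorem of Hochster and Laksov \cite{HL} that general forms of degree $m$ generate as much as possible in degree $m+1$. So let $s\ge2$.

Take $G^{(j)}=x_j^s$ for $1\le j\le t$, put $y=x_0$ and $z=x_n$, and let
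$$F^{(j)}=y^{(j-1)s}z^{m-(j-1)s}+\epsilon\,x_jy^{m-1}.$$
Consider the map $(A_s)^t\to A_d$ given by $\sum g_j\mathbf e_j\mapsto\sum F^{(j)}g_j$. For $\epsilon=0$ its kernel is spanned by the vectors $y^s\mathbf e_j-z^s\mathbf e_{j+1}$, $j<t$. The coefficient of $\epsilon$ sends them to $x_jy^{d-1}-x_{j+1}y^{m-1}z^s$. These are independent modulo the image at $\epsilon=0$, in which $y$ has exponent at most $ts<d-1$. So the map is injective for general $\epsilon$, and hence for general $F^{(j)}$ and $G^{(j)}$.

It remains to see that, for general forms, the image of $T(G^{(j)})$ in $A_s$ has dimension $\tau^{(t)}$. This is clear for $r=2$. For $r\ge3$, the space $T(G^{(j)})$ lies in the ideal $(G^{(j)}_2,G^{(j)}_3)$. These two forms and the $G^{(j')}$, $j'\ne j$, are a regular sequence. So the kernel of $T(G^{(j)})\to A_s$ is spanned by $G^{(j)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
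Let $A$ be the quotient by $n+1$ general $G^{(j)}$. Both $2m+s$ and $2s+m$ are at least $(n+1)s$. So Lemma \ref{stanley} gives $G^{(n+2)}A_m=A_d$ and $F^{(1)}A_s=A_d$. The first equality settles $t\ge n+2$, and the second settles $t=n+1$, $r=2$.

For $n=t=2$, the codimension is $\max\{0,2p-3s\}$ by \cite[Lemma 4.10 and Proposition 6.1]{CGGS}. This agrees with our formula, since $h_2(d)=s^2$. All other cases are covered by Propositions \ref{n=2}, \ref{t=n+1}, \ref{t=n} and \ref{t<n}.

Finally, two general tangent spaces both contain $G^{(1)}G^{(2)}R_{m-s}\ne0$. So $\sigma_t$ is defective unless it fills $\PP(R_d)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
Put $m_0=(n-1)(s-1)$. The case $t=n+1$, $m\ge m_0$ is Proposition \ref{t=n+1}. In the other cases we show that the map
$$\bigoplus_{j\le t}T(G^{(j)})/\langle G^{(j)}\rangle\to A_d,\qquad (g_j)\mapsto\sum F^{(j)}g_j,$$
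is injective. For $t=n+1$ and $m=m_0$ we have $\dim A_d=N(s-2)$, so this holds by Proposition \ref{t=n+1}.

Let $2s-2\le m\le m_0$. By Lemma \ref{stanley}, $A_{m_0}=PA_m$ for a general form $P$ of degree $m_0-m$. So we can divide all the $F^{(j)}\in A_{m_0}$ by $P$, and the map stays injective. Injectivity for $t=n+1$ implies injectivity for $t\le n$. Finally, for $t\le n$ we can raise $m$ by multiplying all the $F^{(j)}$ by a linear nonzerodivisor of $A$.
\end{proof}

\section{A closer description of the Main Theorem}

Let $n=2$ and let $\lambda$ be unbalanced. The least number of $\lambda$-reducible forms whose sum is a general ternary form of degree $d$ is
\begin{itemize}
\item $2$, if $2p\le3s$;
\item $4$, if $N(2s-d_1-3)>3\tau$;
\item $3$, otherwise.
\end{itemize}

Fix $d_2,\dots,d_r$. By Proposition \ref{plane}, the values $d_1\ge s$ for which $\sigma_3(\XX_{2,\lambda})$ is defective form a bounded interval starting at $s$. This is unlike the case of $\sigma_2$, whose defectivity does not depend on $d_1\ge s$. The interval is nonempty exactly when $3p\ge s^2+6s$, and this forces $r\ge5$. An example with five parts is $[48,12,12,12,12]$, for which $\sigma_3$ is a hypersurface.

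Since $\tau\ge2s$, the unbalanced example of lowest degree is $[15,1,\dots,1]\vdash30$. There $\sigma_3$ is a hypersurface in $\PP^{495}$, although it is expected to fill.

For surfaces, take $\lambda=[2s,1,\dots,1]\vdash 3s$. Then $\sigma_4(\XX_{3,\lambda})$ has codimension $\max\{0,\binom{s-1}{3}-12s\}$, so it is defective exactly for $s\ge12$. Proposition \ref{small} applies to $[d_1,1,\dots,1]$ for all $n\ge3$ and $s\ge9$.

\begin{rem}
Theorem \ref{main} is \cite[Conjecture 1.1]{C+} in the range $d_1\ge(n-1)s$. To see this, we may leave aside the known case $n=r=2$. The conjecture then involves the integers
$$a_v=h_t(v)-t\sum_{i\ge2}N(d_i-d+v)\quad(s\le v<d),\qquad a_d=h_t(d)-t\tau^{(t)} .$$
It predicts that $\sigma_t$ fills if some $a_v\le0$, and has codimension $a_d$ otherwise.

Suppose $\sigma_t$ fills. If $t\le n+1$, then $a_d\le0$ by \eqref{lower}. For $t\ge n+2$, note that $h_{n+2}(d-1)\le0$ by Lemma \ref{stanley}, and that the first $v$ with $h_t(v)\le0$ does not increase with $t$.

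Suppose $\sigma_t$ does not fill. By Theorem \ref{main} its codimension is $a_d$, so the generators $F^{(j)}G^{(j)}/G^{(j)}_i$ have only the trivial relations in $A_d$. Multiplying by a general form of degree $d-v$ shows that they have no relations in $A_v$ for $v<d$. Thus $a_v$ is the Hilbert function of a quotient of $R$ which is nonzero in degree $d$, and so $a_v>0$.
\end{rem}

\section{Further Remarks and Questions}

We have not proved the whole conjecture of \cite{C+}. Among the unbalanced partitions, what is left is the range $s\le d_1<(n-1)s$ for $n\ge3$, of which Propositions \ref{small}, \ref{t=n+1} and \ref{t<n} cover only a part. There are two different difficulties.

$a)$ For $t\ge n+2$ and small $d_1$, one needs the Hilbert function of an ideal generated by $t$ general products. This is a version of Fr\"oberg's conjecture \cite{F}, which is open already for six forms in four variables. See \cite{W} for recent progress on products of linear forms.

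$b)$ For $t\le n+1$ the Hilbert function of $A$ is known, but for small $d_1$ the hypothesis of Lemma \ref{span}(ii) fails. Is there a substitute for that lemma which gives equality in \eqref{lower} whenever $d_1>s$?

Finally, it would be interesting to find the equation of the hypersurface $\sigma_3(\XX_{2,[15,1,\dots,1]})$, which is an invariant of plane curves of degree $30$.

\end{document}
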